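# Einstein Metrics on Kowalski $n$-Symmetric Spaces Associated to Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study invariant Einstein metrics on $M_n=G_0^n/\triangle^nG_0$, where $G_0$ is a compact connected simple Lie group. An invariant metric is described by weights on the pairs of factors. We show that every connected graph of bounded degree has a subdivision which is the graph of large weights of an Einstein metric on $M_n$, as soon as $n$ exceeds a constant times its number of edges. It follows that, for all large $n$, the space $M_n$ carries at least $n^{\kappa n}$ pairwise non-homothetic irreducible invariant Einstein metrics, where $\kappa>0$ is an absolute constant.

## Introduction

This paper concerns the number of invariant Einstein metrics on the Kowalski $n$-symmetric spaces $M_n$, also called Ledger–Obata spaces. The standard metric on $M_n$ is Einstein [WZ]. For $n>4$, Araújo [A, Chapter 4] found one further Einstein metric for each fibration $M_n\to M_p\times M_q$, where $p+q=n$ and $2\le p\le q$. The invariant Einstein metrics were classified by Nikonorov [Ni] for $n=3$, and by Chen, Nikonorov and Nikonorova [CNN] for $n=4$. The isometry groups were determined by Nikolayevsky and Nikonorov [NN].

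For general $n$, products of standard metrics give one Einstein metric for each partition of $n-1$ [CNN]. This bound, of size $e^{O(\sqrt n)}$, is the best count up to isometry and homothety that we know of in the literature. We replace it by $n^{\kappa n}$, using only irreducible metrics.

In Section 1 we regard an invariant metric as an electrical network and describe how the scalar curvature changes when a vertex is removed. These formulas are one-step versions of the triangular formula in [CNN, Section 2].

In Section 2 we consider networks close to a subdivided graph. There the Einstein functional increases in one direction for each edge, and we correct this by a penalty, in the spirit of the exact penalties used in optimization [DG]. We also construct long cycles of almost optimal scalar curvature, by a device similar to the logarithmic cut-off.

In Section 3 we maximize the penalized functional over the weights and the subdivisions simultaneously, and prove that the maximizer is Einstein. This gives our main result, Theorem 3.1. In Section 4 we distinguish the metrics and count them.

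## 1. The Scalar Curvature and the Einstein Equations

### 1.1 Notation

We index the factors of $G_0^n$ by a set $X$ of $n$ *vertices* and put $V=\mathbb R^X/\mathbb R1$. The tangent space of $M_n$ is $V\otimes\mathfrak g_0$. The invariant metrics are $\langle\,,\rangle\otimes B$, where $B$ is minus the Killing form and $\langle\,,\rangle$ is a scalar product on $V$. We can write uniquely
$$|u|^2=\sum_{\{i,j\}}w_{ij}(u_i-u_j)^2 .$$
A *network* is such a scalar product with all $w_{ij}\ge0$.

We identify symmetric bilinear forms with operators and write $\|\cdot\|$ for the Hilbert–Schmidt norm. Let $\mathbf 1_k$ be the indicator function of $k$. Define $\phi_{ij}\in V$ by $\langle\phi_{ij},u\rangle=u_i-u_j$. For a pair $e=\{i,j\}$ we write $\phi_e=\pm\phi_{ij}$. Then $R_e=|\phi_e|^2$ is the effective resistance, and
$$1/R_e=\min\{|u|^2:u_i-u_j=1\}.$$
In a network, the forms
$$C_k(u,v)=\sum_jw_{kj}(u_j-u_k)(v_j-v_k)$$
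satisfy $0\le C_k\le I$ and $\sum_kC_k=2I$. If $k\notin e$, then $\langle\phi_e,\mathbf 1_k\rangle=0$, and hence
$$\langle\phi_e^2,\mathbf 1_k\rangle=-C_k(\phi_e,\phi_e).\tag{1}$$

To *ground* at a vertex $o$ means to represent the elements of $V$ by functions vanishing at $o$. Then $V$ is an algebra with unit $-\mathbf 1_o$. Let $L=(\langle\mathbf 1_i,\mathbf 1_j\rangle)_{i,j\ne o}$ and $G=L^{-1}$, so that $G_{ij}=\phi_{io}(j)$. Let $T_u$ be multiplication by $u$, and put $K_u=T_u-T_u^*$. For $i,j\neq o$,
$$T_u^*\phi_{io}=u_i\phi_{io},\qquad \langle K_u\mathbf 1_i,\mathbf 1_j\rangle=w_{ij}(u_j-u_i).\tag{2}$$
For $e=\{o,p\}$ and $\phi=\phi_{po}$ we set
$$b_e=\|K_\phi\|^2/R_e,\qquad \psi=R_e\phi-\phi^2=-K_\phi\phi .$$
Since $K_\phi$ is skew-symmetric,
$$|\psi|^2\le R_e^2b_e/2.\tag{3}$$

### 1.2 The Einstein Equations

Grounding identifies our metric with a left-invariant metric on $G_0^{n-1}$. Its scalar curvature is $\frac14S\dim G_0$ [CNN, Section 2], where, for an orthonormal basis $(u_\alpha)$ of $V$,
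$$S=2\sum_\alpha\operatorname{tr}T_{u_\alpha}^2-\sum_{\alpha,\beta}|u_\alpha u_\beta|^2=2\operatorname{tr}G-\sum_{i,j}L_{ij}G_{ij}^2.\tag{4}$$
Neither $S$ nor $\det L$ depends on $o$. We put
$$\Phi=S+\log\det L-(n-1).$$
This function is additive when two networks are joined at one vertex.

Define the symmetric operator $E$ as follows: the derivative of $\Phi$ along $\langle(I-sD)\cdot,\cdot\rangle$ at $s=0$ is $\operatorname{tr}(ED)$. Taking $D=I$ gives $\operatorname{tr}E=S-(n-1)$. By the variational principle [Be, 4.23], if $E=0$ then the metric is Einstein, with constant $1/4$.

**Lemma 1.1.** $S\ge\frac12\sum_ew_eR_e^2$.

*Proof:* Extend $G$ by zero, and $L$ by the same formula, to $X\times X$. Put $z_i=G_{ii}$. The rows of $L$ have sum zero, and $\sum_jL_{ij}G_{ij}=1$ for $i\ne o$. Hence
$$\sum_ew_eR_e^2=-\tfrac12\sum_{i,j}L_{ij}(z_i+z_j-2G_{ij})^2=2S-|z|^2.\qquad\Box$$

**Lemma 1.2.** *In any network:*

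(i) $E(\phi_e,\phi_e)=R_e(R_e-1-b_e)$. *In particular, $b_e$ does not depend on which end of $e$ is grounded.*

(ii) $E(\mathbf 1_k,\phi_{pk})=1-C_k(\phi_{pk},\phi_{pk})$.

(iii) *If $j\ne k$ and $w_{kj}=0$, then $E(\mathbf 1_k,\mathbf 1_j)\ge0$.*

*Proof:* We have $\|K_u\|^2=2\sum L_{ij}G_{ij}u_iu_j-2\sum u_i^2$. So differentiating (4) gives
$$E(u,v)=\sum_{i,j\ne o}\langle u,\mathbf 1_i\rangle\langle v,\mathbf 1_j\rangle G_{ij}^2-\operatorname{tr}(K_uK_v^*)-\langle u,v\rangle .$$
Taking $u=v=\phi_{po}$ proves (i). If we ground at $k$, then $K_{\mathbf 1_k}=0$ and
$$E(\mathbf 1_k,v)=-\sum_iw_{ki}\langle\phi_{ik}^2,v\rangle-\langle\mathbf 1_k,v\rangle .$$
This gives (ii) and, by (1), also (iii). $\Box$

### 1.3 Removing a Vertex

To *contract* a pair $e$ is to identify its ends, that is, to restrict the scalar product to $\phi_e^\perp$. This replaces each $\phi_f$ by its orthogonal projection and, for $k\notin e$, replaces $C_k$ by its restriction. We write
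$$\omega(x)=x-1-\log x.$$

**Lemma 1.3.** *Let primes refer to the contraction of $e$. There is $\gamma_e\in[b_e/2,b_e]$ such that*
$$S=S'+R_e-\gamma_e,\qquad \Phi=\Phi'+\omega(R_e)-\gamma_e .$$

*Proof:* Ground at an end of $e$ and put $u=\phi/|\phi|$. The subspace $u^\perp$ is an ideal containing $\psi$. By (4),
$$S-S'=2\operatorname{tr}T_u^2-2\|T_u\|^2+|u^2|^2=-b_e+R_e+|\psi|^2/R_e^2 .$$
Now use (3) and the cofactor identity $\det L'=R_e\det L$. $\Box$

To *eliminate* a vertex $z$ is to delete it and add $w_{iz}w_{zj}/\lambda$ to each $w_{ij}$, where $\lambda=\sum_jw_{zj}$. This is the classical star–mesh transformation. Let $\Sigma(u,v)$ be the covariance of $u$ and $v$ for the probability measure $(w_{zj}/\lambda)_j$.

**Lemma 1.4.** *Eliminating $z$ adds $\lambda\|\Sigma\|^2-\omega(1/\lambda)$ to $\Phi$. For $z\notin f$, it preserves $R_f$ and adds $w_{kz}\Sigma(\phi_f,\phi_f)$ to $C_k(\phi_f,\phi_f)$.*

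*Proof:* Restriction to $X\setminus\{z\}$ maps $\mathbf 1_z^\perp$ isometrically onto the new space, and $\phi_f\in\mathbf 1_z^\perp$. The elements of $\mathbf 1_z^\perp$ are the functions whose value at $z$ is their mean for the above measure. This gives the second assertion.

Ground at another vertex, and complete $\mathbf 1_z/\sqrt\lambda$ to an orthonormal basis by vectors $u_\alpha$. Then $u_\alpha u_\beta+\Sigma(u_\alpha,u_\beta)\mathbf 1_z$ lies in $\mathbf 1_z^\perp$. In (4) the terms $2\sum u_\alpha(z)^2$ cancel, leaving $S-S'=1/\lambda-\lambda\|\Sigma\|^2$. Finally, $\det L=\lambda\det L'$. $\Box$

## 2. Metrics Close to a Subdivided Graph

### 2.1 Notation and Hypothesis

We fix $d\ge3$. **The constants in $O(\cdot)$ depend only on $d$.** Let $\varepsilon$ be the reciprocal of a sufficiently large integer, and set
$$a=\varepsilon^4,\qquad\delta=\varepsilon^{10},\qquad\ell_0=10\varepsilon^{-2}.$$

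**Definition 2.1.** A *frame* is a graph $\Gamma$ with a marked vertex $o$, such that:

- $\Gamma$ is obtained from a connected multigraph, with loops allowed, by replacing each edge by a path of length at least $\ell_0$;
- every vertex other than $o$ has degree at most $d$.

The paths are called *strands*. The original vertices are *branch vertices*, and the others are *interior*.

A *state* is a frame together with weights $w=t+c$. Here $t_e\in[1-\varepsilon,1+\varepsilon]$ on the edges of $\Gamma$, and $t=0$ on the other pairs. The numbers $c_{ij}\ge0$ are defined on all pairs and satisfy
$$c_k:=\sum_jc_{kj}\le a\quad\text{for all }k\ne o.$$

No bound is imposed on $c_o$ or on the degree of $o$. We write $e\in\Gamma$ when $e$ is an edge. In a state,
$$\sum_{f\in\Gamma}\langle\phi_f,u\rangle^2\le\frac{|u|^2}{1-\varepsilon},\qquad\sum_{k\ne o}\langle\mathbf 1_k,u\rangle^2=O(|u|^2).\tag{5}$$
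The second bound holds because the absolute row sums of $L$ are bounded. Consequently $\sum_f|T\phi_f|^2$ and $\sum_{k\ne o}|T\mathbf 1_k|^2$ are $O(\|T\|^2)$ for every operator $T$.

For $e\in\Gamma$, let $\sigma_e\ge0$ be the average of $R_e-C_k(\phi_e,\phi_e)$ over the one or two interior ends $k$ of $e$. We define
$$s_e=\min(\sigma_e,10\delta),\qquad F_e=R_e-1-s_e,$$
$$\Psi=\Phi-20\sum_{e\in\Gamma}F_e^2-\log_+(\delta c_o),\qquad Q=\sum_{e\in\Gamma}R_e-S,$$
where $\log_+=\max(\log,0)$.

**Lemma 2.1.** *In a state, every edge $e$ satisfies $0\le1-t_eR_e=O(\varepsilon^2)$. Consequently $R_e=1+O(\varepsilon)$, $F_e=O(\varepsilon)$, and*
$$\sum_{f\in\Gamma,\,f\ne e}\langle\phi_e,\phi_f\rangle^2=O(\varepsilon^2),\qquad|C_k\phi_e-\phi_e|=O(\varepsilon)\quad(k\in e).\tag{6}$$

*Proof:* In $\Gamma-e$ the ends of $e$ are at distance at least $\ell_0-1$. So, for one of the ends $p$, the ball of radius $\varepsilon^{-2}$ about $p$ in $\Gamma-e$ contains neither $o$ nor the other end. This ball contains at most one branch vertex, and thus has $O(\varepsilon^{-2})$ vertices. The test function $\max(1-\varepsilon^2\operatorname{dist}(p,\cdot),0)$ gives
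$$t_e\le1/R_e\le t_e+O(\varepsilon^{-2})(\varepsilon^4+a).$$
Finally, the left-hand side of the first estimate in (6), and $|(I-C_k)\phi_e|^2$, are both at most $2(R_e-t_eR_e^2)$. $\Box$

### 2.2 Contraction at the Marked Vertex

Suppose that a pair $e=\{o,p\}$ is contracted. Put $u=\phi_e/|\phi_e|$ and
$$\Theta_e=\sum_{f\in\Gamma,\,f\ne e}\langle\phi_f,u\rangle^2+\sum_{k\notin e}|C_ku|^2 .$$
Then $R_f$ drops by $\langle\phi_f,u\rangle^2$. For $k\notin e$, the number $C_k(\phi_f,\phi_f)$ changes by $O(\langle\phi_f,u\rangle^2+|C_ku|^2)$. At most four edges have an interior end in $e$, and for these we use $0\le s_f\le10\delta$. Together with (5) and $\sum C_k^2\le2I$, this gives
$$\sum_{f\ne e}|F_f'-F_f|=O(\Theta_e+\delta),\qquad\Theta_e=O(1).\tag{7}$$
These two estimates only require that the edges $f$ in the sums have weight at least $1-\varepsilon$. We shall therefore also apply them to intermediate networks which are not states.

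**Lemma 2.2.** *Let $e=\{o,p\}$ be an edge in a state. Then:*

(i) $\Theta_e=O(b_e)$.

(ii) *If $|\mathbf 1_o|=O(1)$, then $1-w_eR_e=O(\sqrt{b_e})$.*

*Proof:* Ground at $o$ and put $\phi=\phi_{po}$. For $k\notin e$, formula (2) and $\langle\phi,\mathbf 1_k\rangle=0$ give $C_k\phi=K_\phi\mathbf 1_k$. By (5), the second sum in $\Theta_e$ is $O(b_e)$. By (2) and (5), so is the contribution to the first sum of the edges not containing $o$.

For an edge $\{o,j\}\ne e$ we have $\phi_j=O(\varepsilon)$ by (6), so $|\phi_j|\le2|\psi_j|$. By (5) and (3), these edges contribute $O(|\psi|^2)=O(b_e)$. This proves (i).

For (ii), we use (3) and the following consequence of (1):
$$R_e-w_eR_e^2\le\sum_{k\notin e}C_k(\phi,\phi)=\sum_{k\notin e}\langle\psi,\mathbf 1_k\rangle=-\langle\psi,\mathbf 1_o+\mathbf 1_p\rangle.\qquad\Box$$

**Proposition 2.1.** *Consider a state and a strand containing $o$.*

(i) *If the strand has length greater than $\ell_0$, then contracting one of its edges $e\ni o$ gives a state. We have $0\le Q-Q'=O(b_e)$ and*
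$$\Psi'-\Psi=\gamma_e-\omega(R_e)+20F_e^2+O(\varepsilon(b_e+\delta))\ \ge\ \tfrac13b_e+F_e^2-O(\varepsilon\delta).$$

(ii) *If the strand has length $\ell_0$, then collapsing it to $o$ gives a state, and*
$$0\le Q-Q'\le\Psi'-\Psi+O(\ell_0).$$

(iii) *There is $C_0=C_0(d)>0$ such that every state with $m$ strands and $N'$ edges satisfies*
$$0\le Q\le-C_0\Psi+O(\varepsilon\delta N'+\ell_0m).$$

*Proof:* (i) The merged vertex is the new marked vertex. The other $c_k$ are unchanged, and $c_o$ changes by at most $a$, so the logarithmic term changes by at most $a\delta$. The identity follows from Lemma 1.3, (7), Lemma 2.2 and $F_f,F_f'=O(\varepsilon)$. For the inequality, use
$$\omega(R_e)\le(R_e-1)^2\le2F_e^2+200\delta^2.$$
Moreover, $Q-Q'=\gamma_e+\sum_{f\ne e}\langle\phi_f,u\rangle^2=O(b_e)$.

(ii) Merge the vertices of the strand into $o$ one at a time, along its edges. Each contracted pair $\{o,p\}$ has resistance between $|\mathbf 1_p|^{-2}$ and $2$, so its term $\omega(R)$ is $O(1)$. Let $\gamma\ge0$ be the sum of the numbers $\gamma_e$ which occur.

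Applying (7) to the edges of the other strands gives $\Psi'-\Psi\ge\gamma-O(\ell_0)$. Since resistances only decrease, we also have $\gamma\le Q-Q'\le\gamma+O(\ell_0)$.

(iii) Apply (i) and (ii) until one vertex remains, when $\Psi=Q=0$, and add the inequalities. $\Box$

### 2.3 Splitting the Marked Vertex

Let $A$ be a set of at most $d$ edges $e=\{o,p_e\}$ in a state. To *split off* $A$, we add a vertex $v$, move each weight $t_e$ with $e\in A$ to the pair $\{v,p_e\}$, and give the pair $*=\{o,v\}$ a weight $w_*>0$. Contracting $*$ recovers the original network.

**Lemma 2.3.** *Put $\beta=\max_{e\in A}b_e$ and $\tau=\sum_{e\in A}t_e(1-t_eR_e)$. Then*
$$1/R_*=w_*+\tau+O(\sqrt\beta),\qquad b_*=O\big(R_*\beta+R_*^2(\tau^2+\beta)\big).$$
*If $|A|=1$, then $1/R_*=w_*+\tau$.*

*Proof:* Ground at $o$. In the original network put $\phi_e=\phi_{p_eo}$ and $h=\sum_{e\in A}t_e\phi_e$. Regard $V$ as the space of functions on the new network which vanish at $v$. Then $h+\mathbf 1_v$ is orthogonal to $V$. Hence $\phi_{vo}=R_*(h+\mathbf 1_v)$ and
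$$1/R_*=w_*+\sum_{e\in A}t_e-|h|^2 .$$
By Lemma 2.2, $\langle\phi_e,\phi_f\rangle=O(\sqrt\beta)$ for distinct $e,f\in A$. This proves the formulas for $R_*$.

The compression of $K_{h+\mathbf 1_v}$ to $V$ is $K_h$, and $K_{h+\mathbf 1_v}(h+\mathbf 1_v)=h^2-h$. Therefore
$$b_*=R_*\|K_h\|^2+2R_*^2|h^2-h|^2 .$$
Here $\|K_h\|=O(\sqrt\beta)$. By (2),
$$h^2-h=K_hh+\sum_{e\in A}t_e(h(p_e)-1)\phi_e,$$
which has norm $O(\tau+\sqrt\beta)$. $\Box$

### 2.4 Long Cycles

**Lemma 2.4.** *There is an integer $\ell\ge\ell_0/(\varepsilon\delta)$ such that every cycle of length $l\ge\ell$ carries a state with all $c_k\le a$ and $\Psi\ge-\varepsilon\delta l$.*

*Proof:* Since $\int_1^\infty x^{-2}dx=1$, we can choose $\eta>0$ and $r$ such that
$$\sum_{j=1}^r\frac{\eta}{(1+j\eta)^2}>1-\frac{\varepsilon\delta}2 .$$
Let $q$ be a large integer and let $l\ge q^{r+2}$. On $\mathbb Z/l$ put $t_{k,k+1}=1$ and $c_{k,k+q^j}=\eta q^{-2j}$ for $1\le j\le r$. Then $c_k\le a$ for large $q$.

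Fix $0\le j\le r$ and put $x=q^j$. Let $u$ rise linearly from $0$ to $1$ in $x$ steps, return linearly to $0$ in the next $qx$ steps, and vanish elsewhere. By the Cauchy–Schwarz inequality, the pairs of lengths $1,q,\dots,q^j$ contribute at most $(1+j\eta)(1+1/q)/x$ to $|u|^2$. Each greater length contributes at most $4\eta/(qx)$. Hence, as $q\to\infty$ and uniformly in $l$,
$$R_{\{k,k+q^j\}}\ge(1-o(1))\frac{q^j}{1+j\eta}.$$

For large $q$, Lemma 1.1 now gives $S\ge(1-\varepsilon\delta/2)l$. Comparison with a spanning path gives $\det L\ge1$, so $\Phi\ge-\varepsilon\delta l/2$. Finally, $1-\delta\le R_e\le1$ on the edges, so $20F_e^2=O(\delta^2)\le\varepsilon\delta/2$. $\Box$

## 3. Existence of Einstein Metrics

Let $H$ be a connected graph with $m\ge1$ edges and degrees at most $d$, and let $n>m\ell$. A subdivision of $H$ has $n$ vertices exactly when it has $N=n+m-|V(H)|$ edges. Note that $N\ge m\ell$.

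An *$H$-state* is a state whose multigraph is either $H$, or the quotient $H/U$ obtained by identifying a set $U$ of at least two vertices and keeping all edges. In the second case we require $o$ to be the image of $U$. If the strands have lengths $l_1,\dots,l_m$, with sum $N'$, we put
$$J=\Psi+\rho,\qquad\rho=2\delta\sum_{i=1}^m\min(l_i,\ell)-\delta|N'-N| .$$

By Proposition 2.1(iii), $J\to-\infty$ as $N'\to\infty$. The states on a given frame form a compact set. So $J$ attains its maximum over all $H$-states.

**Lemma 3.1.** *There is a maximizer of $J$ such that:*

- *$\Gamma$ is a subdivision of $H$;*
- *$c_k<a$ for every vertex $k$;*
- *$b_e\le10\delta$ and $w_e=t_e=1+O(\varepsilon^2)$ for every edge $e$.*

*It remains a maximizer if any other vertex is marked.*

*Proof:* We start from any maximizer.

*Step 1: the strands containing $o$ are longer than $\ell_0$.* Otherwise, collapse such a strand and attach at $o$, in its place, the cycle of length $\ell$ from Lemma 2.4. The result is an $H$-state. By Proposition 2.1(ii), $\Psi$ drops by at most $O(\ell_0)+\varepsilon\delta\ell=O(\varepsilon\delta\ell)$. But $\rho$ increases by at least $\delta(\ell-\ell_0)$, a contradiction.

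*Step 2: the edges at $o$.* Contracting an edge $e\ni o$ gives an $H$-state and lowers $\rho$ by at most $3\delta$. Proposition 2.1(i) therefore gives $b_e\le10\delta$ and $F_e=O(\sqrt\delta)$. Thus $R_e=1+O(\sqrt\delta)$ and, by Lemma 2.1, $w_e=1+O(\varepsilon^2)$. We may therefore transfer $c_e$ to $t_e$, which does not decrease $J$. So we assume that $w_e=t_e$ for the edges at $o$.

*Step 3: the multigraph is $H$.* Split off a set $A$ of at most $d$ edges at $o$, with $w_*=a/2$. In Lemma 2.3 we have $0\le\tau=O(\varepsilon^2)$ and $\sqrt\beta=O(\varepsilon a)$. Hence
$$1/R_*=O(\varepsilon^2),\qquad b_*=O(1).$$
By Lemma 1.3 and (7), the splitting changes $\Phi-20\sum F_f^2$ by
$$\omega(R_*)+O(1).\tag{8}$$
This is at least a positive constant times $\varepsilon^{-2}$.

Suppose that the multigraph is $H/U$ with $|U|\ge2$. Take for $A$ the edges at $o$ belonging to one vertex of $U$, and count $w_*$ as part of $c$. We obtain an $H$-state with larger $J$, a contradiction.

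*Step 4: $c_o<a$.* Suppose that $c_o\ge a$. Split off all the edges at $o$, with $w_*=a/2$, and then eliminate $o$. Here $\lambda=c_o+a/2$. Count the added weights as part of $c$. The elimination increases no $c_k$, so we obtain an $H$-state on the same frame, with $v$ in the role of $o$ and $c_v\le a/2$.

After the splitting, every $w_{ko}$ is at most $a$, so $\sum_kw_{ko}^2\le a\lambda$. By Lemma 1.4, (5) and the Cauchy–Schwarz inequality, the elimination changes $20\sum F_f^2$ by at most
$$O(\sqrt{a\lambda}\,\|\Sigma\|)\le\lambda\|\Sigma\|^2+O(1).$$
Together with (8), this shows that the total change in $J$ is at least
$$\omega(R_*)-\omega(1/\lambda)+\log_+(\delta c_o)-O(1).\tag{9}$$

If $c_o\ge1$, then $\omega(1/\lambda)-\log_+(\delta c_o)\le\log(2/\delta)$, so (9) is positive.

If $a\le c_o\le1$, then Lemma 2.2(ii) gives $\tau=O(\varepsilon a)$. Hence $R_*=(2+O(\varepsilon))/a$, whereas $\omega(1/\lambda)\le2/(3a)$. Again (9) is positive. Both cases contradict maximality.

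*Step 5: moving the marked vertex.* Now every vertex has degree at most $d$ and satisfies $c_k\le a$. So any vertex can be marked without changing $J$. Steps 1 and 2 then apply to every edge. After transferring all the $c_e$ to the $t_e$, Step 4 applies at every vertex. $\Box$

**Proposition 3.1.** *The maximizer of Lemma 3.1 satisfies $E=0$.*

*Proof:* Put
$$D=E-40\sum_{e\in\Gamma}F_e\,\phi_e\otimes\phi_e,$$
and consider the scalar products $\langle(I-sD)\cdot,\cdot\rangle$. Their weights are $w_{ij}+sD(\mathbf 1_i,\mathbf 1_j)$. If $w_{ij}=0$, then $D(\mathbf 1_i,\mathbf 1_j)=E(\mathbf 1_i,\mathbf 1_j)\ge0$ by Lemma 1.2(iii). We assign the changes on edges to $t$ and the others to $c$. By Lemma 3.1, we obtain $H$-states for small $s\ge0$.

Let dots denote right derivatives at $s=0$. Then $\dot\phi_e=D\phi_e$, $\dot R_e=D(\phi_e,\phi_e)$ and $|\dot s_e|\le|\dot\sigma_e|$. So $\dot J\le0$ gives
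$$\|D\|^2\le40\sum_e|F_e||\dot\sigma_e|.\tag{10}$$

Write $\|F\|^2=\sum F_e^2$ and $\nu=\|D\|+\|F\|$. By (6), $\|E\|=O(\nu)$. For families indexed by the edges, or by the edges with a chosen interior end, the sign $\approx$ will mean that the difference has $\ell^2$-norm $O(\varepsilon\nu)$.

Let $k$ be an interior end of $e=\{k,p\}$, and let $p'$ be its other neighbour. Ground at $k$ and put $\phi=\phi_{pk}$, $\phi'=\phi_{p'k}$. For a symmetric form $Z$ write
$$Z_e=Z(\phi,\phi),\qquad Z_k=Z(\phi,\phi'),$$
and let $\bar Z_e$ be the average of $Z_k$ over the interior ends of $e$. In the norm of $V$,
$$\phi^2=\phi+O(\varepsilon),\qquad C_k\phi=\phi+O(\varepsilon),\qquad\mathbf 1_k=-\phi-\phi'+O(\varepsilon).$$
The first two estimates follow from (3) and (6). The third follows from $\mathbf 1_k=-\sum_jw_{kj}\phi_{jk}$ and $|\sum_jc_{kj}\phi_{jk}|^2\le c_k$.

The derivative of $R_e-C_k(\phi,\phi)$ is
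$$D_e-D(\mathbf 1_k,\phi^2)-2D(\phi,C_k\phi)=D_k+O\big(\varepsilon(|D\phi|+|D\mathbf 1_k|)\big).$$
By (5), which now holds with $k=o$ included,
$$\dot\sigma_e\approx\bar D_e.\tag{11}$$
In the same way, Lemma 1.2(i) and (ii) give
$$E_e\approx R_e-1-b_e,\qquad E_e+\bar E_e\approx R_e-1-\sigma_e .$$
By (5) and (6), $\sum_e|(E-D)\phi_e-40F_e\phi_e|^2=O(\varepsilon^2\|F\|^2)$. Hence $E_e\approx D_e+40F_e$ and $\bar E_e\approx\bar D_e$. It follows that
$$39F_e\approx-D_e-(b_e-s_e),\qquad b_e-\sigma_e\approx\bar D_e .$$

Since $b_e\le10\delta$, we have $|b_e-s_e|\le|b_e-\sigma_e|$. Let $x$ and $y$ be the $\ell^2$-norms of $(D_e)$ and $(\bar D_e)$. Using also (10) and (11), we get
$$39\|F\|\le x+y+O(\varepsilon\nu),\qquad\|D\|^2\le40\|F\|y+O(\varepsilon\nu^2).\tag{12}$$

In the averages $\bar D_e$, each interior vertex receives total weight at most $3/2$. So $y^2\le\frac32\sum_kD_k^2$, and (5) gives
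$$x^2+\tfrac43y^2\le\sum_{e,f\in\Gamma}D(\phi_e,\phi_f)^2\le(1+O(\varepsilon))\|D\|^2 .$$
In particular, $\|F\|=O(\|D\|)$ by (12). Since $y(x+y)\le\frac{19}{20}(x^2+\frac43y^2)$, we conclude from (12) that
$$\|D\|^2\le\left(\tfrac{38}{39}+O(\varepsilon)\right)\|D\|^2 .$$
Thus $D=0$, then $F=0$, and finally $E=0$. $\Box$

**Lemma 3.2.** *The maximizer of Lemma 3.1 has exactly $N$ edges.*

*Proof:* If $N'>N$, some strand is longer than $\ell$. Mark one of its vertices and contract an adjacent edge of the strand. Then $\rho$ increases by $\delta$, while $\Psi$ drops by at most $O(\varepsilon\delta)$. This is a contradiction.

Suppose that $N'<N$. Join at one vertex $m$ cycles from Lemma 2.4, of lengths at least $\ell$ and total length $N$. This is an $H$-state, with $U=V(H)$, in which $\Psi\ge-2\varepsilon\delta N$ and $\rho=2\delta m\ell$. So the maximizer satisfies
$$\Psi\ge\delta(N-N')-2\varepsilon\delta N .$$
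As $\ell_0m\le\varepsilon\delta N$, Proposition 2.1(iii) gives $Q=O(\varepsilon\delta N)$ and $N-N'=O(\varepsilon N)$.

Since $E=0$, we have $R_e=1+b_e$, and $S$ is the number of vertices minus one, so $S\le N'$. Hence $\sum_eb_e\le Q$, and some edge $e$ has $b_e=O(\varepsilon\delta)$.

Mark an interior end of $e$ and split off $A=\{e\}$ with $w_*=1-\tau$. This time regard $*$ as a new edge of the strand. We obtain an $H$-state with $R_*=1$ and $F_*=O(\delta)$. By Lemmas 2.2(ii) and 2.3, $b_*=O(\varepsilon\delta)$. The identity in Proposition 2.1(i), applied to the edge $*$, shows that $\Psi$ has changed by $O(\varepsilon\delta)$. But $\rho$ has increased by at least $\delta$, a contradiction. $\Box$

Taking $C=\ell+1$, we have proved the following.

**Theorem 3.1.** *For every $d\ge3$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $H$ be a connected graph with $m\ge1$ edges and degrees at most $d$, and let $n\ge Cm$. Then there are a subdivision $\Gamma$ of $H$ with exactly $n$ vertices and weights $w_{ij}\ge0$ such that*
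$$|w_e-1|\le\varepsilon\quad\text{for every }e\in\Gamma,\qquad\sum_{j:\,\{k,j\}\notin\Gamma}w_{kj}\le\varepsilon\quad\text{for every }k,$$
*and the corresponding invariant metric on $G_0^n/\triangle^nG_0$ is Einstein, with constant $1/4$, for every compact connected simple Lie group $G_0$.*

## 4. The Number of Einstein Metrics

We use the following known facts about an invariant metric on $M_n$.

(a) If the tangent space is an orthogonal sum of two subspaces invariant under the holonomy algebra, then the preimage of each in $\mathfrak g_0^n$ is a subalgebra. This is due to Kostant [Ko]; see [NN, Lemma 4].

(b) A subalgebra of $\mathfrak g_0^n$ containing the diagonal consists of the tuples which are constant on the blocks of some partition of $X$ [NN, Lemma 6].

(c) If the metric is irreducible, then its full connected isometry group is the image of $G_0^n$ [NN, Theorem 3].

**Lemma 4.1.** *If the graph $\{e:w_e>0\}$ of a network is $2$-connected, then the metric is irreducible. Two such metrics on $M_n$ are isometric only if their weights agree up to a permutation of $X$.*

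*Proof:* Suppose that the metric is reducible. By (a) and (b), $V=V_1\oplus V_2$ orthogonally, where $V_i\ne0$ consists of the functions constant on the blocks of a partition $\pi_i$.

Form the bipartite multigraph whose vertices are the blocks of $\pi_1$ and $\pi_2$, and in which each $k\in X$ is an edge joining its two blocks. It is connected because $V_1\cap V_2=0$. It has $n$ edges and $n+1$ vertices, so it is a tree.

Let $P$ be the second vertex of a longest path, say $P\in\pi_2$. Then $|P|\ge2$ and $P\ne X$. With at most one exception, every $k\in P$ is a singleton block of $\pi_1$. For such $k$, orthogonality of $\mathbf 1_k$ to the indicator function of $P$ gives $\sum_{j\notin P}w_{kj}=0$. So at most one vertex of $P$ has a neighbour outside $P$, which contradicts $2$-connectedness.

By (c), an isometry between two such metrics which fixes the base point induces an automorphism of $\mathfrak g_0^n$ preserving the diagonal. This is a permutation of the factors followed by one automorphism of $\mathfrak g_0$ applied to all of them. The latter preserves $B$, and the second assertion follows. $\Box$

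**Theorem 4.1.** *There are absolute constants $\kappa>0$ and $n_0$ such that, for every $n\ge n_0$ and every compact connected simple Lie group $G_0$, the space $G_0^n/\triangle^nG_0$ carries at least $n^{\kappa n}$ irreducible invariant Einstein metrics, no two of which are isometric up to scaling.*

*Proof:* Let $C$ be given by Theorem 3.1 for $d=3$ and $\varepsilon=1/4$, and put $r=\lfloor n/(3C)\rfloor$. To the cycle $1,2,\dots,2r$ add the edges $\{i,r+\pi(i)\}$, where $\pi$ is a permutation of $\{1,\dots,r\}$ fixing $1$ and $r$. This gives $(r-2)!$ labelled $2$-connected cubic graphs, each with $3r$ edges.

Each labelling is determined by a walk through $2r$ vertices. So these graphs fall into at least $(r-2)!/(2r\,9^r)$ isomorphism classes. For $\kappa<1/(3C)$ and large $n$, this number exceeds $n^{\kappa n}$.

Apply Theorem 3.1 to one graph $H$ in each class. By Lemma 4.1, the resulting metric is irreducible and its isometry class determines its weights. The pairs of weight greater than $1/2$ form $\Gamma$, and suppressing the vertices of degree two recovers $H$. So these metrics are pairwise non-isometric. They have the same Einstein constant, so they remain distinct up to scaling. $\Box$

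## 5. Closing Remarks

For $p+q=n$, join an Einstein network on $q$ vertices to a path of $p$ vertices by one edge, giving weight $1$ to this edge and to the edges of the path. The result is an Einstein product metric on $M_p\times G_0\times M_q$. For it, Araújo's fibration $M_n\to M_p\times M_q$ is a Riemannian submersion with totally geodesic fibers. So, for $q\ge n_0$, this fibration admits at least $q^{\kappa q}$ such Einstein metrics. Their horizontal spaces are not the Killing-orthogonal ones used in [A], and we have not classified the Einstein metrics with that horizontal space.

We have not determined the exact order of growth, and our constant $\kappa$ is very small. The equations $LG=I$ and $E=0$ have degree at most $4$ in $n(n-1)$ unknowns. By Milnor's bound [Mi], their solution set has at most $7^{n^2}$ connected components. Thus, if the normalized invariant Einstein metrics on $M_n$ are finite in number, then for large $n$ the logarithm of their number lies between $\kappa n\log n$ and $n^2\log7$. We do not know whether $n\log n$ is the true order.

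## References

[A] F. Araújo, *Einstein Homogeneous Riemannian Fibrations*, PhD thesis, 2008, arXiv:0905.3143.

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[CNN] Z. Chen, Yu. G. Nikonorov and Yu. V. Nikonorova, *Invariant Einstein metrics on Ledger–Obata spaces*, Differential Geom. Appl. 50 (2017), 71–87, arXiv:1605.04747.

[DG] G. Di Pillo and L. Grippo, *Exact penalty functions in constrained optimization*, SIAM J. Control Optim. 27 (1989), 1333–1360.

[Ko] B. Kostant, *On holonomy and homogeneous spaces*, Nagoya Math. J. 12 (1957), 31–54.

[Mi] J. Milnor, *On the Betti numbers of real varieties*, Proc. Amer. Math. Soc. 15 (1964), 275–280.

[Ni] Yu. G. Nikonorov, *Invariant Einstein metrics on the Ledger–Obata spaces*, St. Petersburg Math. J. 14 (2003), 487–497.

[NN] Y. Nikolayevsky and Yu. G. Nikonorov, *On invariant Riemannian metrics on Ledger–Obata spaces*, Manuscripta Math. 158 (2019), 353–370, arXiv:1707.07115.

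[WZ] M. Wang and W. Ziller, *On isotropy irreducible Riemannian manifolds*, Acta Math. 166 (1991), 223–261.
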